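\documentclass[twocolumn,aps,amsmath,nofootinbib]{revtex4-1}
\usepackage{amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\newtheorem{result}{Result}

\begin{document}

\title{An Operational Minimal Length from Asymptotically Safe Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much information can be localized in a nearly flat region if Newton's constant runs with momentum. In linear response, the optimal bound replaces the area in Planck units by a potential-theoretic capacity. We compute it in closed form for the one-loop flow. For every trajectory that approaches a fixed point $g_*$ with power-law corrections, it vanishes as $1/[g_*\ln(1/d)]$ with the size $d$ of the region. There is thus a minimal length for every value of $g_*$, although there is no minimal area. The same calculation fixes, for localization processes, the momentum map through which deformed special relativity ({\sc DSR}) has been argued to arise from asymptotic safety, and shows that this map does not saturate.
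\end{abstract}

\maketitle

\section{Introduction}

Localizing an event takes energy, and energy distorts the region in which the event was supposed to lie. With Einstein's equations this reasoning leads to a minimal length of Planckian size \cite{Mead,DFR}. The same scale motivates Deformed Special Relativity ({\sc DSR}) \cite{AC,MS}, in which a nonlinear map $k=F(p)$ with finite $F(\infty)$ turns the Planck mass into an invariant upper bound on momenta.

In Asymptotically Safe Gravity ({\sc ASG}) the premise of this reasoning is in doubt. Newton's constant falls as $G(\lambda)\simeq g_*/\lambda^2$ at large renormalization group (RG) scale $\lambda$, so gravity weakens just where the argument needs it. Calmet, Hossenfelder and Percacci \cite{CHP} proposed that a minimal length survives implicitly, because a momentum expressed in running Planck units,
\beq
k=p\,\sqrt{G(\lambda)/G_0}~, \label{chp}
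\eeq
is bounded if $\lambda\sim p$. They read this as a process-dependent form of {\sc DSR} that leaves free particles untouched. The dependence of $\lambda$ on the process was left open.

This argument, its elaboration in \cite{PV}, and the related one based on a running metric \cite{RS} all rest on measuring lengths with a scale-dependent standard. They do not say whether an attempt at sharper localization meets a physical obstruction. That question has been approached by inserting $G(\lambda)$ into the hoop conjecture \cite{BM,EH}. It was found that a trapped surface need not form at the scale of the experiment, and that the outcome depends sensitively on the fixed point values \cite{BM}. Such insertions are themselves under criticism \cite{Donoghue,Knorr1}.

In this paper we answer the question without choosing a scale $\lambda$, and with lengths measured in fixed low-energy units. We ask how much relative entropy $I$ can be placed in a region of radius $d$ if the light rays passing through it are focused by at most a fraction $\epsilon$. For the one-loop flow used in \cite{CHP} the optimal bound turns out to be
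\beq
I\le \epsilon\,\frac{\pi d^2}{4G_0}\,\frac{K_2(Md)}{K_0(Md)}~,\qquad M^2=\frac{g_*}{G_0}~, \label{main}
\eeq
where $K_n$ are modified Bessel functions. For $Md\gg1$ this is the area law. For $Md\to0$ it becomes
\beq
I\le\frac{\pi\epsilon}{2g_*\ln(1/Md)}\,[1+o(1)]~, \label{univ}
\eeq
and we prove that (\ref{univ}) is the optimal bound for all regular asymptotically safe trajectories. The substitution $G\to g_*d^2$ in the area law would have given a constant. It misses the logarithm, and it is the logarithm that produces a minimal length however small $g_*$ may be.

The strategy of bounding entropy by null energy, and null energy by focusing, comes from work on the covariant entropy bound \cite{Bousso,FMW}, especially its weak-gravity proof \cite{BCFM}. In higher-derivative theories it is usually used to identify a corrected entropy functional \cite{Wall}. Here we keep the geometric focusing as the constraint and solve the resulting optimization problem. The facts about quantum field theory that we need are taken from \cite{CTT,CF,MTW}.

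We set $\hbar=c=1$ and $G_0=1/m_{\rm p}^2$.

\section{The Running Coupling and the Focusing of Light}

We first specify what we mean by the running coupling. We assume that Minkowski space solves the equations of the full effective action, that matter is minimally coupled, and that the metric responds linearly to the expectation value of the matter stress tensor. Lorentz and diffeomorphism invariance then leave two free functions, or form factors \cite{KRS}, in the linearized equations:
\begin{align}
&\frac{1}{G(\sqrt{-\Box})}\Big(R_{\mu\nu}-\frac12\eta_{\mu\nu}R\Big)\nonumber\\
&\qquad+(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\,b(\Box)R=8\pi\langle T_{\mu\nu}\rangle~. \label{lin}
\end{align}
Thus $G(q)/q^2$ is the spin-two propagator at spacelike momentum $q$. We take $G(q)$ to be positive and polynomially bounded, with $G(0)=G_0$.

Write $ds^2=-du\,dv+dy^2$, with $u=t-z$, $v=t+z$ and $y\in\mathbb R^2$. On a null plane of constant $v$ we define
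\beq
\cE(y)=\int du\,\langle T_{uu}\rangle~,\qquad \Phi(y)=\int du\,R_{uu}~,
\eeq
and we consider solutions for which these integrals exist. In the $uu$ component of (\ref{lin}) the terms containing $\eta_{\mu\nu}$ vanish. Integration over $u$ restricts the Fourier modes to $p_u=0$. This removes the term containing $b$, and reduces $-\Box$ to the squared transverse momentum $q^2$. Therefore
\beq
\Phi=8\pi\,\cG*\cE~,\qquad \cG(y)=\int\frac{d^2q}{(2\pi)^2}\,e^{iq\cdot y}\,G(q)~, \label{focus}
\eeq
where $*$ is convolution in the transverse plane. Only spacelike momenta enter, so neither the scalar form factor nor the continuation of $G$ to timelike momenta matters. The argument of $G$ is integrated over, and no scale has to be identified.

By the linearized Raychaudhuri equation, $\partial_u\theta=-R_{uu}$, the quantity $\Phi(y)$ is the total convergence acquired by the light ray at $y$. A pencil of rays with this convergence loses a fraction $L\Phi$ of its area over an affine distance $L$, to first order. For a real function $f$ on the plane let
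\beq
\|f\|=\sup f_++\sup f_-~,
\eeq
where $f_\pm$ are its positive and negative parts, and null sets are ignored. We say that the plane is {\it flat to accuracy $\epsilon$ over a depth $L$} if
\beq
L\,\|\Phi\|\le\epsilon~. \label{flat}
\eeq
This condition does not depend on the normalization of $u$, and so is boost invariant. If it fails badly, the rays are strongly focused within the distance $L$. We have in mind a fixed $\epsilon\ll1$.

\section{Asymptotically Safe Trajectories}

Let $g(q)=q^2G(q)$. We call a trajectory {\it regular asymptotically safe} if $G$ is twice continuously differentiable for $q>0$ and there are $g_*>0$ and $0<\vartheta\le1$ such that, for $n=0,1,2$,
\begin{align}
(q\partial_q)^n\,[G(q)-G_0]&=O(q^{\vartheta})~,& q&\to0~,\nonumber\\
(q\partial_q)^n\,[g(q)-g_*]&=O(q^{-\vartheta})~,& q&\to\infty~. \label{AS}
\end{align}
This allows the $q^2\ln q$ terms of effective field theory, complex critical exponents, and a non-monotonic crossover. That the momentum dependence of $G$ shows fixed point scaling is our hypothesis, as it is in \cite{CHP}. We discuss other possibilities in Section~\ref{sec:min}.

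The simplest example solves the one-loop equation $q\,\partial_q(1/G)=2q^2/g_*$:
\beq
G(q)=\frac{g_*}{q^2+M^2}~,\qquad \cG=g_*Y_M~. \label{oneloop}
\eeq
Here $Y_m(y)=K_0(m|y|)/2\pi$ is the Green's function of $m^2-\nabla^2$. It is positive and has integral $1/m^2$. The same kernel appears in the shock waves of four-derivative gravity \cite{CL}.

For a general trajectory $\cG$ need not be positive, and we need two estimates. Both follow from a standard fact. Let $\phi(q)$ be a radial function on $\mathbb R^2$ with $|(q\partial_q)^n\phi|\le a_j$ for $n\le2$ and $2^{j-1}\le q\le2^{j+1}$, $j\in\mathbb Z$. Then its inverse Fourier transform obeys
\beq
\int d^2y\,|\check\phi|\le C\sum_j a_j~. \label{bern}
\eeq
To see this, split $\phi$ into dyadic pieces $\phi_j$ with a smooth partition of unity. The left-hand side is invariant under dilations of the argument of $\phi$, so each piece can be moved to the annulus $j=0$. There the Cauchy--Schwarz inequality bounds $\int|\check\phi_j|$ by a constant times the $L^2$ norm of $(1+y^2)\check\phi_j$, which is $O(a_j)$ by Plancherel's theorem. From now on $C$ denotes constants that depend only on the trajectory.

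First, $G-g_*/(q^2+M^2)$ is $O(q^\vartheta)$ at small $q$ and $O(q^{-2-\vartheta})$ at large $q$, together with two logarithmic derivatives. It is therefore integrable and also satisfies (\ref{bern}) with a finite sum. Hence
\beq
\cG=g_*Y_M+\kappa~, \label{kernel}
\eeq
with $\kappa$ bounded and integrable.

Second, write $1/G=(q^2+M^2)/g_*+\beta(q)$. In the same sense, $\beta$ is $O(q^\vartheta)$ at small $q$ and $O(q^{2-\vartheta})$ at large $q$. For any $m\ge M$,
\beq
\frac{g_*}{G\,(q^2+m^2)}=1-\frac{m^2-M^2}{q^2+m^2}+\frac{g_*\beta}{q^2+m^2}~. \label{split}
\eeq
In units $M=1$, the last term has $a_j\le C2^{j\vartheta}/m^2$ for $j\le0$ and $a_j\le C2^{j(2-\vartheta)}/(4^j+m^2)$ for $j>0$. These sum to at most $Cm^{-\vartheta}$. The last term is thus the transform of a function $w_m$ with $\int|w_m|\le C(M/m)^\vartheta$.

Now let $\rho$ be smooth, bounded and integrable, and put $f=\cG*\rho$. Multiplying (\ref{split}) by the transform of $f$ gives
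\beq
g_*Y_m*\rho=f-(m^2-M^2)Y_m*f+w_m*f~.
\eeq
The function $(m^2-M^2)Y_m$ is nonnegative with integral less than one. The first two terms together are therefore at most $\sup f_++\sup f_-$, and we obtain
\beq
g_*\,Y_m*\rho\le\big[1+C(M/m)^\vartheta\big]\,\|\cG*\rho\| \label{key}
\eeq
everywhere in the plane. In this way the focusing controls a potential with a positive kernel, even when $\cG$ changes sign.

\section{How Much Fits into a Small Region?}

We describe matter by a quantum field theory on the background Minkowski space. All states are taken to be pure, with any apparatus included, and to have finite null momenta and finite relative entropies with respect to the vacuum.

A continuous cut $u=\sigma(y)$ of a null plane defines a region $W_\sigma$, the causal completion of the part $u>\sigma(y)$. Let $S(\sigma)$ be the relative entropy of the state on the algebra of $W_\sigma$, and $\bar S(\sigma)$ that on the commutant. We assume the standard form $2\pi\int du\,d^2y\,(u-\sigma)T_{uu}$ of the vacuum modular Hamiltonian \cite{CTT}. For two cuts with $h=\sigma_2-\sigma_1\ge0$, Lemma~1 of \cite{CF} then states
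\begin{align}
&[S(\sigma_1)-S(\sigma_2)]+[\bar S(\sigma_2)-\bar S(\sigma_1)]\nonumber\\
&\qquad\qquad=2\pi\int d^2y\,h\,\cE~. \label{sum}
\end{align}
Both brackets are nonnegative by monotonicity of relative entropy. In particular $\cE\ge0$. We use (\ref{sum}) in two thought experiments.

In the first, an observer gains access to an additional {\it cell} of the null plane. This is the part between two cuts, where $0\le h\le L$ and $h$ vanishes outside a bounded open set $B$ of the transverse plane. The gain in the observer's ability to distinguish the state from the vacuum is
\beq
I=S(\sigma_1)-S(\sigma_2)~.
\eeq
Define the {\it capacity} of $B$ by
\beq
c(B)=\sup\big\{\mu(B):\ \mu\ge0,\ \|\cG*\mu\|\le1\big\}~, \label{cap}
\eeq
where $\mu$ runs over finite measures on the plane. Convolution with a smooth, compactly supported probability density does not increase $\|\cG*\mu\|$. Since $B$ is open, it lowers $\mu(B)$ by arbitrarily little if the density is narrow. We may therefore restrict (\ref{cap}) to smooth densities $\rho$ that vanish at infinity.

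\begin{result}\label{r1}
If the plane is flat to accuracy $\epsilon$ over the depth $L$, then for any matter theory as above
\beq
I\le\frac{\epsilon}{4}\,c(B)~. \label{bound}
\eeq
If the matter includes a free scalar field and $\cG$ is a finite measure, the right-hand side is the supremum of $I$ over such states and cells.
\end{result}

{\it Proof.} By (\ref{focus}) and (\ref{flat}), the measure $\mu=8\pi L\cE/\epsilon$ is admissible in (\ref{cap}). With (\ref{sum}) this gives
\beq
I\le2\pi\int d^2y\,h\,\cE\le2\pi L\int_Bd^2y\,\cE\le\frac\epsilon4\,c(B)~. \label{chain}
\eeq

Conversely, take an admissible smooth $\rho$ and approximate $\sqrt\rho$ uniformly by a smooth function $a$ of compact support. Then $\cG*a^2$ approximates $\cG*\rho$ uniformly. After a rescaling by a factor close to one, $a^2$ is admissible. Consider the coherent state whose classical field on the plane is
\beq
\varphi=\sqrt{\epsilon/8\pi L}\;a(y)\chi(u)~,
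\eeq
with $\chi$ smooth, supported in $(L-\delta,L)$, and $\int\chi'^2du=1$. It has $\cE=\epsilon a^2/8\pi L$ and so satisfies (\ref{flat}). For such states \cite{MTW}
\beq
S(\sigma)=2\pi\int_{u>\sigma}du\,d^2y\,(u-\sigma)(\partial_u\varphi)^2~.
\eeq
Choose $\sigma_1=0$, and $h=L$ on a compact subset $B'$ of $B$. Then $I\ge(\epsilon/4)(1-\delta/L)\int_{B'}a^2$. Letting $\delta\to0$, $B'\to B$ and $a^2\to\rho$ proves the claim. $\Box$

In Einstein gravity $\cG=G_0\delta^2(y)$, so $c(B)=A/G_0$, where $A$ is the area of $B$. Eq.~(\ref{bound}) then has the familiar form of a loss of area $\epsilon A$ divided by $4G_0$ \cite{FMW,BCFM}.

In the second thought experiment we try to mark a spacetime event. We act on the vacuum with an arbitrary unitary localized in the double cone $O=\{|t|+|\vec x|<d/2\}$. Its size $d$ is the proper time between its tips, and is Lorentz invariant. Let $S(O)$ be the relative entropy of the resulting state in $O$, and let $D_d$ be the open disc of radius $d$.

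\begin{result}\label{r2}
If the two planes $v=d/2$ and $u=d/2$ are flat to accuracy $\epsilon$ over the depth $d$, then
\beq
S(O)\le\frac\epsilon4\,c(D_d)~. \label{cone}
\eeq
\end{result}

The idea of enclosing $O$ between nested wedges is that of Longo's bound in terms of the total energy \cite{Longo}. We deform the wedges so that only the energy crossing a disc contributes.

{\it Proof.} Put $h(y)=(d-y^2/d)_+$. The future of $O$ is the set $(u+d/2)(v+d/2)>y^2$ with $u,v>-d/2$. It meets the first plane only at $u>d/2-h$, and the second only at $v>d/2-h$. Let $W_1$, $W_2$, $W_3$ be the causal completions of
\begin{align}
&\{v=d/2,\ u>d/2-h\}~,\nonumber\\
&\{v=d/2,\ u>d/2\}~,\nonumber\\
&\{u=d/2,\ v<d/2-h\}~.\nonumber
\end{align}
The region $W_2$ is the wedge $u>d/2$, $v<d/2$, which is also the causal completion of $\{u=d/2,\ v<d/2\}$. Hence $W_1\supset W_2\supset W_3$. By the choice of $h$, the double cone lies in $W_1$ and is spacelike to $W_3$. Locality gives $\bar S(W_1)=S(W_3)=0$, and monotonicity gives $S(W_1)\ge S(O)$ and $\bar S(W_3)\ge S(O)$.

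Apply (\ref{sum}) to the pair $W_1,W_2$, and its time reverse to the pair $W_2,W_3$. In the sum the entropies of $W_2$ cancel, leaving
\beq
2S(O)\le2\pi\int d^2y\,h\,(\cE_1+\cE_2)~,
\eeq
where $\cE_{1,2}$ belong to the two planes. Since $h\le d$ and $h$ vanishes outside $D_d$, each term is at most $\epsilon c(D_d)/4$ by (\ref{chain}). $\Box$

By Pinsker's inequality, no measurement in $O$ decides between the marked state and the vacuum, given equal odds, with a success probability above $1/2+\sqrt{S(O)/8}$. By Holevo's bound, (\ref{cone}) also limits the information that a choice among such unitaries can convey to an observer in $O$.

\section{A Minimal Length}\label{sec:min}

It remains to compute the capacity. We begin with the flow (\ref{oneloop}).

\begin{result}\label{r3}
For the one-loop trajectory,
\beq
c(D_d)=\frac{\pi d^2}{G_0}\,\frac{K_2(Md)}{K_0(Md)}~. \label{exact}
\eeq
\end{result}

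{\it Proof.} Let $r=|y|$ and $x=Md$. Define $H=1$ for $r\le d$ and $H=K_0(Mr)/K_0(x)$ for $r>d$, so that $0<H\le1$. Then $H=\cG*\mu_d$, with the positive measure
\beq
\mu_d=\frac{(M^2-\nabla^2)H}{g_*}=\frac{1_{D_d}}{G_0}+\frac{MK_1(x)}{g_*K_0(x)}\,\delta(r-d)~.
\eeq
Its total mass is the right-hand side of (\ref{exact}), because $K_2=K_0+2K_1/x$. For any admissible smooth $\rho$,
\beq
\int_{D_d}\rho\le\int H\rho=\int(\cG*\rho)\,d\mu_d\le\int d\mu_d~.
\eeq
Conversely, for $d'<d$ the measure $\mu_{d'}$ is admissible and is carried by $D_d$. Letting $d'\to d$ gives equality. $\Box$

This proves (\ref{main}). Note that the upper bound used the focusing only on the disc itself.

For general trajectories we can also treat general shapes. The size of $B$ is then measured by its logarithmic capacity, or transfinite diameter, $d_B$ \cite{Ransford}:
\beq
\ln\frac1{d_B}=\inf_\nu\iint\ln\frac1{|y-y'|}\,d\nu(y)\,d\nu(y')~, \label{trans}
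\eeq
where $\nu$ runs over probability measures on $B$. For a disc $d_B$ is the radius, and for a straight segment it is a quarter of the length.

\begin{result}\label{r4}
For any regular asymptotically safe trajectory, and any open $B$ of diameter at most $1/M$, let $\cL=\ln(1/Md_B)$. Then, as $\cL\to\infty$,
\beq
c(B)=\frac{2\pi}{g_*\cL}\left[1+O\Big(\frac{\ln\cL}{\cL}\Big)\right]~, \label{asym}
\eeq
uniformly in the shape of $B$.
\end{result}

{\it Proof.} Let $\rho$ be smooth and admissible, with $Q=\int_B\rho>0$, and put $\nu=1_B\rho/Q$. Since $\rho\ge Q\nu$ and $Y_m>0$, integrating (\ref{key}) against $\nu$ gives
\beq
g_*Q\iint Y_m(y-y')\,d\nu\,d\nu\le1+C(M/m)^\vartheta~.
\eeq
We have $K_0(x)\ge\ln(1/x)$ for all $x>0$. By (\ref{trans}), the double integral is therefore at least $\ln(1/md_B)/2\pi$. The choice $m=M\cL^{1/\vartheta}$ yields, for large $\cL$,
\beq
c(B)\le\frac{2\pi}{g_*}\;\frac{1+C/\cL}{\cL-\vartheta^{-1}\ln\cL}~.
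\eeq

For the lower bound choose a compact $B'\subset B$ with $d_{B'}\ge d_B/2$. By Frostman's theorem \cite{Ransford}, its equilibrium measure $\nu$ satisfies $\int\ln(1/|y-y'|)\,d\nu(y')\le\ln(1/d_{B'})$ for all $y$. If $y$ is within $1/M$ of $B'$, then $M|y-y'|\le2$ for all $y'\in B'$, and we use $K_0(x)\le\ln(2/x)+K_0(1)$, valid for $x\le2$. For all other $y$ we use $K_0(x)\le K_0(1)$, valid for $x\ge1$. With (\ref{kernel}) this gives $-C\le\cG*\nu\le g_*\cL/2\pi+C$ everywhere. Normalizing $\nu$, we find
\beq
c(B)\ge\frac{1}{g_*\cL/2\pi+2C}~. \label{lower}
\eeq
The two bounds imply (\ref{asym}). $\Box$

This proves (\ref{univ}). We can now define the minimal length needed to hold the information $I$ at accuracy $\epsilon$:
\beq
\ell=\inf\{d:\ \epsilon\,c(D_d)/4\ge I\}~.
\eeq
By Result~\ref{r4}, $\ell>0$ {\it for every $I>0$, every $\epsilon$ and every $g_*$}. For cells, Result~\ref{r1} shows that this threshold is exact. For double cones it is a lower bound on the size, by Result~\ref{r2}. Put differently, any operation that marks a small double cone produces, on at least one of the two planes, a focusing
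\beq
d\,\|\Phi\|\ge\frac2\pi\,g_*S(O)\ln\frac1{Md}\,[1+o(1)]~.
\eeq
At fixed $S(O)$, the assumption of a nearly flat region thus always fails as $d\to0$.

For the one-loop flow, $x=M\ell$ is the solution of
\beq
x^2\,\frac{K_2(x)}{K_0(x)}=\frac{4g_*I}{\pi\epsilon}~.
\eeq
The left-hand side is $x^2+2xK_1/K_0$. It increases from zero to infinity, because $(xK_1/K_0)'=x(K_1^2/K_0^2-1)>0$, so the solution is unique. For $g_*I\gg\epsilon$ we recover the Einstein value $\ell^2\simeq4G_0I/\pi\epsilon$. For $g_*I\ll\epsilon$ we find instead
\beq
\ell\simeq\frac{2e^{-\gamma_E}}{M}\,\exp\Big(-\frac{\pi\epsilon}{2g_*I}\Big)~, \label{ell}
\eeq
with $\gamma_E$ Euler's constant. By (\ref{asym}), the exponent is the same for all regular trajectories as $I/\epsilon\to0$, up to terms of order $\ln(\epsilon/I)$. Antiscreening can push the minimal length exponentially far below the Planck length, but not to zero.

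There is, on the other hand, no minimal area. An arbitrarily thin neighborhood of a segment of length $s<1/M$ has $d_B\ge s/4$. By (\ref{lower}), its capacity stays bounded away from zero as its area vanishes. In Einstein gravity it would go to zero.

The origin of the logarithm is easy to see. Since $\cE\ge0$, the energy that carries the information has a monopole moment that nothing can cancel. It couples to all graviton momenta below $1/d$, and in the fixed point regime each decade of momenta adds the same amount of focusing. This suggests a criterion that applies beyond {\sc ASG}.

\begin{result}\label{r5}
Suppose that $\cG$ is an integrable, nonnegative and radially nonincreasing function. Then
\beq
\lim_{d\to0}c(D_d)=\frac{2\pi}{J}~,\qquad J=\int_0^\infty\frac{dq}{q}\,g(q)~. \label{J}
\eeq
Hence $\ell>0$ for all $I$ and $\epsilon$ if and only if $J=\infty$.
\end{result}

{\it Proof.} For admissible smooth $\rho$ we have $1\ge(\cG*\rho)(0)\ge\cG(d)\int_{D_d}\rho$. A point mass of weight $1/\cG(0^+)$ is admissible. Thus $1/\cG(0^+)\le c(D_d)\le1/\cG(d)$. Finally, test (\ref{focus}) against a Gaussian and let its width go to zero. Monotone convergence on both sides gives $\cG(0^+)=J/2\pi$. $\Box$

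The hypothesis holds whenever $G$ is a positive superposition of Gaussians in $q$. For $G=G_0(1+q^2/M^2)^{-\alpha}$ with $\alpha>0$, the integral $J$ diverges exactly when $\alpha\le1$. Fixed point scaling is therefore the fastest power-law antiscreening that still forces a minimal length. For $G=G_0e^{-q^2/M^2}$ the integral converges, and arbitrarily small cells can hold a finite amount of information.

Some computations in {\sc ASG} find a positive spectral function for the spin-two propagator \cite{FLPR,Knorr2}. These propagators depend on the gauge and need not coincide with our $G/q^2$. If they do, the minimal length is only larger. Indeed, suppose
\beq
\frac{G(q)}{q^2}=\frac{G_0}{q^2}+\int_0^\infty\frac{d\tau(s)}{q^2+s}~,\qquad\tau\ge0~,
\eeq
with no further massless pole. Then $G$ is a Bernstein function of $q^2$, so $1/G$ is completely monotone \cite{SSV}. It is thus a positive superposition of Gaussians, and is the transform of a positive measure $w$ of mass $1/G_0$. Any admissible $\rho$ obeys $\rho=w*(\cG*\rho)\le1/G_0$. Therefore $c(B)\le A/G_0$, and $\ell$ is at least its Einstein value.

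\section{What Remains of DSR?}

We now return to Eq.~(\ref{chp}). For localization at the resolution $p=1/d$, the coupling that governs the process is the one that makes the area law exact,
\beq
G_d=\frac{\pi d^2}{c(D_d)}~.
\eeq
Using it in (\ref{chp}) gives a definite map,
\beq
k=F(p)=m_{\rm p}\sqrt{\frac{\pi}{c(D_{1/p})}}~, \label{F}
\eeq
which is nondecreasing because $c$ grows with the disc. For the one-loop flow,
\beq
F(p)=p\,\sqrt{\frac{K_0(M/p)}{K_2(M/p)}}~.
\eeq
The scale defined by $G(\lambda)=G_d$ is then given by $\lambda^2=2MK_1(Md)/[d\,K_0(Md)]$. It behaves as $\lambda^2\simeq2Mp$ at low resolution and as $\lambda^2\simeq2p^2/\ln(p/M)$ at high resolution. In neither limit is $\lambda$ proportional to $p$.

At low resolution, the expansion $K_2/K_0=(1+1/x)^2+O(x^{-3})$ gives
\beq
F(p)=\frac{p}{1+p/M}\,\big[1+O(p^3/M^3)\big]~.
\eeq
This is the function used by Magueijo and Smolin \cite{MS}, so the resemblance to {\sc DSR} noticed in \cite{CHP} is quantitative in this regime. It does not persist. By Result~\ref{r4}, every regular asymptotically safe trajectory has
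\beq
F(p)^2\simeq\frac{g_*}{2}\,m_{\rm p}^2\,\ln\frac pM~,\qquad p\to\infty~,
\eeq
whereas the choice $\lambda=p$ would give $F^2\to g_*m_{\rm p}^2$. The map (\ref{F}) is unbounded, and transformations built from it leave no finite momentum scale invariant.

Saturation of $F$ and a minimal length are in fact alternatives. By (\ref{F}), $F$ is bounded precisely when the capacity of a shrinking disc stays positive, that is, when $\ell=0$ for sufficiently small $I/\epsilon$. In the setting of Result~\ref{r5}, $F(\infty)^2=m_{\rm p}^2J/2$. {\sc ASG} has a minimal length because $F$ fails to saturate.

A bound on $k$ does reappear, as a condition on the process. Eq.~(\ref{bound}) says that a disc can hold the information $I$ only if
\beq
k\le m_{\rm p}\sqrt{\pi\epsilon/4I}~.
\eeq
This limit is independent of the trajectory, and it is reached at the finite resolution $p=1/\ell$.

The qualitative picture of \cite{CHP} is otherwise borne out. Free propagation is not deformed and momenta add as usual. What is limited, by (\ref{chain}), is the boost-invariant product of the depth of a cell and the null momentum crossing it, $L\int_B\cE\le\epsilon c(B)/8\pi$. For a macroscopic region this is the ordinary condition for weak gravity, so no soccer-ball problem arises.

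\section{Conclusion}

We have obtained the optimal bound on the information in a nearly flat cell for a momentum-dependent Newton coupling. At an asymptotically safe fixed point the bound vanishes as the inverse logarithm of the size of the cell, with a coefficient that depends only on $g_*$. The implicit minimal length of \cite{CHP} is thereby replaced by an operational one, which exists for every fixed point value and is independent of any choice of running units. For localization, the associated momentum map follows a known {\sc DSR} function at low resolution but does not saturate.

These statements hold under the assumptions we have listed: linear response of the mean metric, minimally coupled matter obeying (\ref{sum}), and the stated momentum dependence of $G$. We have not derived that dependence from the RG flow, and we have not bounded the fluctuations of the metric around its mean or the information carried by gravitons. Nor do we claim that a black hole forms below $\ell$. What we have shown is that below $\ell$ an event cannot be marked while its surroundings stay nearly flat.

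\end{document}
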